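\documentclass[prd,nofootinbib,floatfix]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,slashed}
\def\fsu5{$\cal{F}$-$SU(5)$}

\begin{document}

\title{The Maximal Internal Bremsstrahlung Signal of Bino Dark Matter\\
and the Fermi-LAT Test of No-Scale Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compressing the stau--bino mass difference enhances internal bremsstrahlung (IB), and has been
proposed as a way to test No-Scale \fsu5 with gamma rays. We determine how far the slepton sector can
raise this signal. Working at tree level and leading power in the lepton masses, we maximize the photon
yield of a pure bino over all Hermitian $6\times6$ charged slepton mass matrices. The maximum is found
in closed form for every detector acceptance supported below $0.99\,m_\chi$, and to within an explicit
error of $0.0022\,\alpha\alpha_Y^2/m_\chi^2$ for acceptances that reach the endpoint. Flavor and CP
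violation cannot raise it. Full compression is not optimal: in each generation, one strongly mixed
slepton should be degenerate with the bino and the other decoupled. For $m_\chi=160$ GeV and
$E_\gamma>0.8\,m_\chi$, the optimal stau sector gives 3.0 times the yield of a degenerate right-handed
stau. The global maximum is 13.3 times that yield, and 4.2 times the yield of six degenerate sleptons.
Measured against the flux threshold of the original proposal, the boost factor of 50--100 needed at this
mass can be lowered to about 5 and no further. With the flavor structure of No-Scale \fsu5 it cannot be
lowered below 11.
\end{abstract}

\maketitle

\section{Introduction}

A bino-like lightest neutralino is among the oldest candidates for cold dark
matter~\cite{Goldberg,EHNOS}, and among the hardest to see in gamma rays. Its annihilation to light
fermions requires a chirality flip, and its annihilation to photon pairs requires a loop. Internal
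bremsstrahlung (IB), $\chi\chi\to f\bar f\gamma$, requires neither~\cite{Bergstrom,Flores}. When the
exchanged sfermion is close in mass to the bino, the IB photons gather near the kinematic
endpoint~\cite{BBE}. The process drew wide attention after the 2012 reports of a feature near 130 GeV in
Fermi-LAT data~\cite{BHIVW,Weniger}. Later searches have established no Galactic
line~\cite{Fermi15,Foster,Luque,HESS}, so the present question is how large a signal a bino can give.

Li, Maxin, Nanopoulos and Walker~\cite{LMNW} took up this question in No-Scale \fsu5. They lowered the
light stau to within 0--2 GeV of the bino and computed the fluxes at a set of benchmark points. The IB
flux came out 8--12 times larger than the $\gamma\gamma$ flux, yet a boost factor of 50--100 was still
needed for a Fermi-LAT signal. Benchmarks cannot tell us whether another slepton spectrum would do
better, or by how much.

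The closest work is as follows. Bringmann, Bergstr\"om and Edsj\"o~\cite{BBE} computed IB for general
neutralinos and scanned the parameter space numerically. They gave a closed form for equal sfermion
masses. Shakya~\cite{Shakya} scanned a common slepton mass and found that the signal grows toward
degeneracy. Kumar and Sandick~\cite{KS} scanned bino models with light unmixed sleptons, and the single
mediator case is reviewed in Ref.~\cite{GIV}. Kumar, Sandick, Teng and Yamamoto~\cite{KSTY} obtained the
IB spectrum of one flavor with arbitrary left-right mixing and CP phase. They showed that mixing adds
final state radiation (FSR) and flattens the spectrum. Electroweak IB was treated in Ref.~\cite{BCGG}.
To our knowledge, no earlier work bounds the yield over all slepton masses and mixings or finds its maximum.

We solve that problem here. It has 36 real parameters, and it is not monotonic. Lowering a slepton mass
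strengthens the chirality-preserving amplitude, but it can weaken the chirality-flipping amplitude,
which vanishes for equal masses. Our main step is to show that every photon spectrum lies below an
average of spectra in which each slepton is either degenerate with the bino or decoupled. These extreme
configurations can then be optimized exactly.

The paper is organized as follows. We first recall the relevant features of No-Scale \fsu5 and fix our
assumptions. We then derive the IB spectrum for a general mass matrix, prove the comparison with extreme
configurations, and find the maximal yield. We close with the consequences for the Fermi-LAT.

\section{The No-Scale \fsu5 Model and its Slepton Sector}
\label{sec:model}

No-Scale \fsu5 is flipped $SU(5)$ with vector-like multiplets, subject to the No-Scale boundary
conditions $M_0=A_0=B_\mu=0$~\cite{LMNW,LMNW2}. In the region studied in Ref.~\cite{LMNW} the lightest
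neutralino is more than 99\% bino. The generalized model of Ref.~\cite{LMN26} also has a region with a
nearly pure bino. The boundary conditions are flavor blind. If neutrino Yukawa couplings are neglected,
the slepton masses are therefore flavor diagonal. Left-right mixing is proportional to the lepton mass
and is appreciable only for the staus.

We enlarge this setting to an arbitrary slepton mass matrix, so that nothing depends on renormalization
group running. In the lepton mass basis, with $a=e,\mu,\tau$,
\begin{equation}
{\cal L}\supset-\sum_a\Big[\bar\chi\big(\lambda_L\tilde f^*_{La}P_L+\lambda_R\tilde f^*_{Ra}P_R\big)f_a
+{\rm h.c.}\Big]-\tilde f^\dagger M^2\tilde f,\qquad
|\lambda_R|^2=4|\lambda_L|^2=8\pi\alpha_Y .
\end{equation}
Let $m\equiv m_\chi$ be the bino mass, and define
\begin{equation}
\delta=\frac{M^2}{m^2}-1,\qquad
\sigma_0=\frac{\alpha|\lambda_R|^4}{64\pi^2m^2}=\frac{\alpha\,\alpha_Y^2}{m^2}.
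\end{equation}
The only condition on the Hermitian $6\times6$ matrix $\delta$ is $\delta\ge0$, which says that no
slepton is lighter than the bino. For a $6\times6$ matrix $X$ we write $X_{RR}$, $X_{LL}$ and $X_{LR}$
for its $3\times3$ blocks, and $\|X\|^2={\rm Tr}\,X^\dagger X$.

We count the primary photons of $\chi\chi\to f_a\bar f_b\gamma$ for a pure bino at rest, at tree level.
We drop terms that vanish as $m_a/m\to0$ at fixed photon energy, and keep the collinear logarithms
together with their constant terms. The statements of Section~\ref{sec:max} are exact for the spectrum
so defined.

\section{Internal Bremsstrahlung with General Slepton Mixing}

Let each bino have momentum $p$. Let the lepton, antilepton and photon have momenta $k_1$, $k_2$ and $k$,
and put $s=4m^2$. For massless leptons define
\begin{equation}
x=\frac{E_\gamma}{m},\quad y=1-x,\quad y_{1,2}=\frac{2k_{1,2}\cdot k}{s},\quad
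z=y_1y_2,\quad q=y+z,\quad \zeta=\frac zq .
\end{equation}
Then $y_1+y_2=x$ and $q=(1-y_1)(1-y_2)$. In units of $m^2$, the inverse slepton propagators are the
commuting matrices $D_1=\delta+2(1-y_2)$ and $D_2=\delta+2(1-y_1)$. We write
\begin{equation}
G=(D_1D_2)^{-1}=\big[\delta^2+2(1+y)\delta+4q\big]^{-1}.
\end{equation}

The spin singlet bino pair supplies the Dirac matrix $(\slashed p+m)\gamma_5$. Between the chiral
couplings it reduces, up to a sign, to $\Gamma=\slashed pP$ in the $LL$ and $RR$ blocks and to
$\Gamma=mP$ in the $LR$ and $RL$ blocks, where $P$ is a chiral projector. With
$F=\slashed\epsilon\slashed k$, emission from the lepton, the antilepton and the slepton gives
\begin{equation}
{\cal M}=\bar u(k_1)\left[\frac{2k_1\!\cdot\!\epsilon+F}{sy_1}\,\Gamma\,D_2^{-1}
-\Gamma\,\frac{2k_2\!\cdot\!\epsilon-F}{sy_2}\,D_1^{-1}
-\frac{4(k_1-k_2)\!\cdot\!\epsilon}{s}\,\Gamma\,G\right]v(k_2),
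\end{equation}
up to couplings and a common constant. Since $D_1-2y_1=D_2-2y_2=\delta+2y$, this equals
\begin{equation}
{\cal M}=G\left[(\delta+2y)\,{\cal M}_c+\frac2s\,\bar u\{F,\Gamma\}v\right],\qquad
{\cal M}_c=\bar u\left[\frac{2k_1\!\cdot\!\epsilon+F}{sy_1}\,\Gamma
-\Gamma\,\frac{2k_2\!\cdot\!\epsilon-F}{sy_2}\right]v .
\label{eq:amp}
\end{equation}
Here ${\cal M}_c$ is the amplitude for radiation from a pointlike vertex $\Gamma$.

Consider first $\Gamma=\slashed pP$. Conservation of the massless chiral current gives ${\cal M}_c=0$. For
one photon helicity $F=\sqrt2\,|k][k|$, and the remaining term is
$(\sqrt2/s)[1k][k1]\langle12\rangle G$, whose square is $8m^2y\,y_1^2G^2$. The other helicity has $y_2$
in place of $y_1$.

Consider next $\Gamma=mP$, with $\bar uPv=[12]$, and put $\xi=\sqrt2\,[1k][k2]$, so that $|\xi|^2=2s^2z$.
For $F=\sqrt2\,|k][k|$ choose $k_2$ as the reference momentum. Then $k_2\cdot\epsilon=0$,
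$2k_1\!\cdot\!\epsilon\,[12]=\xi y/y_2$ and $\bar uFPv=\xi$. Hence ${\cal M}_c=m\xi/(sz)$ and
${\cal M}=m\xi(\delta+2y+4z)G/(sz)$. For the other helicity $FP=0$, and only the eikonal terms survive,
with $|{\cal M}_c|=m|\xi|y/(sz)$. Up to phases, the two amplitudes are therefore $m\,b^\pm/\sqrt{2z}$, with
$b^+=2(\delta+2y+4z)G$ and $b^-=2y(\delta+2y)G$.

It is convenient to use two functions of $\delta$ that fall from one at degeneracy to zero at decoupling,
\begin{equation}
t=\frac{2}{2+\delta},\qquad g=4qG=\frac{2(1-y_2)}{D_1}\,\frac{2(1-y_1)}{D_2}.
\label{eq:tg}
\end{equation}
The identity $(2+\delta)(\delta+2y)=D_1D_2-4z$ gives
\begin{equation}
b^+=t+\zeta\,g\,(2-t),\qquad b^-=y\,(t-\zeta\,g\,t).
\label{eq:b}
\end{equation}
We now sum over flavors and helicities. The $LR$ and $RL$ blocks contribute equally, and we find
\begin{equation}
\frac{1}{\sigma_0}\frac{d^2(\sigma v)}{dx\,dy_1}=
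\frac{y(x^2-2z)}{2q^2}\Big(\|g_{RR}\|^2+\tfrac1{16}\|g_{LL}\|^2\Big)
+\frac{\|b^+_{LR}\|^2+\|b^-_{LR}\|^2}{4z}.
\label{eq:dalitz}
\end{equation}
We have fixed the common constant by matching the first term to the known unmixed result, Eq.~(9) of
Ref.~\cite{BBE}. The second term then provides an independent check. As $z\to0$ it must factorize into
$(\alpha/2\pi)(1+y^2)/z$ times the two-body rate. It does so, with
\begin{equation}
(\sigma v)_{f\bar f}=\frac{|\lambda_L\lambda_R|^2}{32\pi m^2}\,\|t_{LR}\|^2 ,
\label{eq:twobody}
\end{equation}
which for one flavor is Eq.~(5) of Ref.~\cite{KSTY}.

The lepton masses cut off the $1/z$ singularity. For $y_1<\kappa\ll1$ we use the standard
quasi-collinear emission probability~\cite{BFK,CDT},
\begin{equation}
\frac{\alpha}{2\pi}\,dx\,\frac{dy_1}{y_1}\left[\frac{1+y^2}{x}-\frac{2m_a^2}{sy_1}\right],
\qquad y_1\ge\frac{m_a^2x}{sy},
\end{equation}
and likewise for $y_2<\kappa$. In the remaining region $\int dy_1/z=(2/x)\ln(x/\kappa)$, and $\kappa$
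cancels in the sum. The reduced spectrum $N=\sigma_0^{-1}d(\sigma v)/dx$ is then
\begin{align}
N(x;\delta)={}&\int_0^x\!dy_1\,\frac{y(x^2-2z)}{2q^2}\Big(\|g_{RR}\|^2+\tfrac1{16}\|g_{LL}\|^2\Big)
\nonumber\\
&+\int_0^x\!\frac{dy_1}{4z}\Big(\|b^+_{LR}\|^2+\|b^-_{LR}\|^2-(1+y^2)\|t_{LR}\|^2\Big)
+\sum_{a,b}\frac{K_a+K_b}{8}\,|t_{La,Rb}|^2 ,
\label{eq:N}
\end{align}
where
\begin{equation}
K_a=\frac2x\big[(1+y^2)L_a-2y\big],\qquad L_a=\max\Big\{\ln\frac{sy}{m_a^2},\,\frac52\Big\}.
\end{equation}
The last term of Eq.~(\ref{eq:N}) is the usual FSR. The floor on $L_a$ is a convention that extends the
formula to $x=1$. It acts only for $y<3.1\,m_a^2/m^2$, where the small mass expansion has already failed.
Since $1+y^2=x^2+2y$, we always have
\begin{equation}
K_a\ge5x .
\label{eq:K}
\end{equation}

We call a configuration {\it extreme} if $\delta=0$ on some subspace and $\delta\to\infty$ on its
orthogonal complement. If $E$ is the projector on the light subspace, then $t=g=E$, and the angular
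integrals are elementary. With $\Lambda=\ln(1/y)$, partial fractions give
\begin{equation}
\int_0^x\frac{dy_1}{q}=\frac{2\Lambda}{1+y},\qquad
\int_0^x\frac{dy_1}{q^2}=\frac{2x}{y(1+y)^2}+\frac{4\Lambda}{(1+y)^3}.
\end{equation}
Using $x^2-2z=1+y^2-2q$ and $z=q-y$, we obtain
\begin{align}
S(x)&\equiv\int_0^x\!dy_1\,\frac{y(x^2-2z)}{2q^2}=\frac{x(1+y^2)}{(1+y)^2}-\frac{4y^2\Lambda}{(1+y)^3},
\label{eq:S}\\
I(x)&\equiv\int_0^x\!dy_1\,\frac{z}{q^2}=\frac{2(1+y^2)\Lambda}{(1+y)^3}-\frac{2x}{(1+y)^2}.
\label{eq:I}
\end{align}
The spectrum of an extreme configuration is therefore
\begin{equation}
N_E(x)=S\Big(\|E_{RR}\|^2+\tfrac1{16}\|E_{LL}\|^2\Big)+\sum_{a,b}\frac{T_a+T_b}{2}\,|E_{La,Rb}|^2,
\qquad T_a=\frac{K_a+4x\Lambda+(1+y^2)I}{4}.
\label{eq:NE}
\end{equation}
The function $S$ is the familiar spectrum of one degenerate right-handed slepton~\cite{Bergstrom,BBE}.
The three terms of $T_a$ are FSR, its interference with structure-dependent emission, and the square of
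the latter. The interference is constructive.

\section{Maximizing the Photon Yield}
\label{sec:max}

We describe a search by an acceptance $0\le w(x)\le1$ that vanishes near $x=0$. It may be an energy
window, with or without smearing by the detector resolution. The photon yield is
\begin{equation}
Y(\delta)=\sigma_0\int_0^1dx\,w(x)\,N(x;\delta).
\end{equation}
A bar denotes integration against $w$, as in $\bar S=\int wS\,dx$. We establish two results.

{\bf Result 1.} Let $\delta\ge0$. For $0<\eta<1$, let $E_\eta$ project on the eigenvectors of $\delta$
with $t>\eta$. Then for $0<x<1$,
\begin{equation}
N(x;\delta)\le\int_0^1d\eta\,N_{E_\eta}(x)+\varepsilon(x),\qquad
\varepsilon(x)=\tfrac38\max\{\Lambda-5.18,\,0\}.
\label{eq:dom}
\end{equation}
The remainder vanishes for $x\le0.99$, and $\int_0^1\varepsilon\,dx=\frac38e^{-5.18}<0.0022$.

{\bf Result 2.} For every acceptance,
\begin{equation}
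\sum_{a}H(\bar S,\bar T_a)\;\le\;\sup_{\delta\ge0}\frac{Y(\delta)}{\sigma_0}\;\le\;
\sum_{a}H(\bar S,\bar T_a)+\bar\varepsilon,\qquad
H(S,T)=\begin{cases}\dfrac{17}{16}\,S, & T\le\dfrac{21}{8}S,\\[3mm]
\dfrac{4T^2-S^2}{16T-17S}, & T\ge\dfrac{21}{8}S.\end{cases}
\label{eq:main}
\end{equation}
The two sides coincide if $w$ vanishes above $x=0.99$. The left side is reached, as a limit, by real
flavor diagonal mass matrices. If $\bar T_a\le21\bar S/8$, both sleptons of flavor $a$ are degenerate
with the bino. Otherwise the state $\cos\theta_a\tilde f_{Ra}+\sin\theta_a\tilde f_{La}$ is degenerate,
its partner is decoupled, and
\begin{equation}
\sin^2\theta_a=\frac{8(\bar T_a-2\bar S)}{16\bar T_a-17\bar S}.
\label{eq:angle}
\end{equation}

The proof has four steps. We bound the contribution of one pair of mass eigenstates, sum over pairs,
integrate over the emission angle, and optimize the extreme configurations.

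{\it Step 1: a pair of mass eigenstates.} Fix the kinematics and two eigenvalues $\delta_i\le\delta_j$.
A subscript denotes evaluation at that eigenvalue. Put $\phi=g(2-t)$ and $\psi=gt$, and define
\begin{equation}
d=t_i-t_j,\qquad A=\phi_i-\phi_j,\qquad B=\psi_i-\psi_j,\qquad W=t_j-g_ig_j .
\end{equation}
Each of the two factors of $g$ in Eq.~(\ref{eq:tg}) is at most $t$. Hence
\begin{equation}
0\le\psi\le g\le\phi\le t^2(2-t)\le t\le1 .
\label{eq:chain}
\end{equation}
The functions $t$, $g$ and $\psi$ decrease with $\delta$. So does $\phi$, because
$d\ln g/d\delta\le-2/(2+\delta)$ while $d\ln(2-t)/d\delta=1/[(1+\delta)(2+\delta)]$. Thus $d$, $A$, $B$
and $W$ all lie in $[0,1]$. By Eq.~(\ref{eq:b}),
\begin{equation}
R_{ij}\equiv(b^+_i-b^+_j)^2+(b^-_i-b^-_j)^2-(1+y^2)d^2=2\zeta d\,(A-y^2B)+\zeta^2(A^2+y^2B^2).
\label{eq:R}
\end{equation}
Let $R_0=2\zeta(1-y^2)+\zeta^2(1+y^2)$ be its value for $\delta_i=0$ and $\delta_j\to\infty$. We claim that
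\begin{equation}
R_{ij}-d\,R_0\le\zeta^2W+5\,\zeta y\,d(1-d).
\label{eq:pair}
\end{equation}
To see this, write
\begin{equation}
R_{ij}-d\,R_0=\zeta^2(A^2-d)+2\zeta d\,\big[y^2(1-B)-(1-A)\big]+\zeta^2y^2(B^2-d),
\end{equation}
and bound the three terms in turn.

For the first term, Eq.~(\ref{eq:chain}) gives
$A^2+g_ig_j\le(\phi_i-\phi_j)^2+\phi_i\phi_j\le\phi_i^2\le t_i$. Therefore $A^2-d\le W$.

In the second term the bracket is at most $y^2(A-B)$. Also
$A-B\le\phi_i-\psi_i=2g_i(1-t_i)\le2(1-d)$. This term is thus at most $4\zeta y^2d(1-d)$.

For the third term we use $B^2-d\le B(1-d)$. Regarded as a function of $t$, $\psi$ has slope
\begin{equation}
g\left[1+\frac{2+\delta}{D_1}+\frac{2+\delta}{D_2}\right]
\le1+\frac1{1-y_2}+\frac1{1-y_1}=\frac{q+1+y}{q}\le\frac3q .
\end{equation}
Since $y/q=1-\zeta$, it follows that $\zeta yB\le3\zeta(1-\zeta)\,d\le\frac34d$. The third term is thus at
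most $\frac34\zeta y\,d(1-d)$. As $4y+\frac34<5$, Eq.~(\ref{eq:pair}) follows.

{\it Step 2: the sum over pairs.} Work in an eigenbasis of $\delta$ with $\delta_1\le\dots\le\delta_6$,
and let $\Pi$ project on the right-handed sleptons. For any function $h$ of $\delta$, the relation
$\Pi^2=\Pi$ gives
\begin{align}
\|h_{RR}\|^2+\tfrac1{16}\|h_{LL}\|^2&=\sum_i\Big[\Pi_{ii}^2+\tfrac1{16}(1-\Pi_{ii})^2\Big]h_i^2
+\tfrac{17}{8}\sum_{i<j}|\Pi_{ij}|^2h_ih_j,\label{eq:id1}\\
\|h_{LR}\|^2&=\sum_{i<j}|\Pi_{ij}|^2(h_i-h_j)^2,\label{eq:id2}\\
\sum_{i<j}|\Pi_{ij}|^2&=\tfrac12\sum_i\Pi_{ii}(1-\Pi_{ii})\le\tfrac34 .\label{eq:id3}
\end{align}
Each $E_\eta$ is itself a function of $\delta$, with eigenvalues $h_i\in\{0,1\}$. Averaging over $\eta$
turns $h_ih_j$ into $t_j$ for $i\le j$, and $(h_i-h_j)^2$ into $d$. We also have the standard level set
representation $t=\int_0^1E_\eta\,d\eta$.

Split $K_a=5x+(K_a-5x)$ in Eq.~(\ref{eq:N}). By Eq.~(\ref{eq:K}), the second piece gives a convex quadratic
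function of the matrix $t$, which is at most its average over the $E_\eta$. The rest of
Eq.~(\ref{eq:N}) is flavor blind, so Eqs.~(\ref{eq:id1}) and (\ref{eq:id2}) apply to it. Its diagonal terms
are at most their averages, because $g_i^2\le t_i$. Only the pairs remain:
\begin{equation}
N-\int_0^1\!d\eta\,N_{E_\eta}\le\frac14\sum_{i<j}|\Pi_{ij}|^2
\left\{\int_0^x\!dy_1\left[\frac{R_{ij}-d\,R_0}{z}-\frac{17}{4}\,\frac{y(x^2-2z)}{q^2}\,W\right]
-5x\,d(1-d)\right\}.
\end{equation}
Now insert Eq.~(\ref{eq:pair}). Since $\zeta y/z=y/q\le1$, its last term integrates to at most
$5x\,d(1-d)$, which is cancelled. Therefore
\begin{equation}
N-\int_0^1\!d\eta\,N_{E_\eta}\le\frac14\sum_{i<j}|\Pi_{ij}|^2\int_0^x\!dy_1\,\frac{W\,C(z)}{q^2},
\qquad C(z)=z-\frac{17}{4}\,y(x^2-2z).
\label{eq:WC}
\end{equation}

{\it Step 3: the angular integral.} The variable $z$ ranges over $[0,x^2/4]$, and $C$ increases with $z$.
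If $y\ge2/17$, then $C\le0$ throughout, and the right side of Eq.~(\ref{eq:WC}) is not positive. If
$y<2/17$, then $C$ changes sign once, at some $z_*$. At fixed $x$ the function $g$ does not decrease with
$z$, so $W$ does not increase. Hence $W(z)C(z)\le W(z_*)C(z)$ for all $z$, and
\begin{equation}
\int_0^x\!dy_1\,\frac{W\,C}{q^2}\le W(z_*)\Big(I-\frac{17}{2}S\Big)
\le\frac{2W(z_*)}{(1+y)^2}\Big[(1+17y^2)\Lambda-\frac{21}{4}x\Big].
\label{eq:bracket}
\end{equation}
The last step uses $I\le2(\Lambda-x)/(1+y)^2$ and $S\ge(x-4y^2\Lambda)/(1+y)^2$, which follow from
Eqs.~(\ref{eq:S}) and (\ref{eq:I}).

The derivative of $(1+17y^2)\Lambda$ with respect to $y$ has the sign of $17y^2(2\Lambda-1)-1$. On
$y\le2/17$ the quantity $17y^2(2\Lambda-1)$ is increasing and stays below $0.78$, so this derivative is
negative. For $0.01\le y\le2/17$ we conclude that $(1+17y^2)\Lambda\le1.0017\ln100<4.62$, whereas
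$21x/4>4.63$. The bracket in Eq.~(\ref{eq:bracket}) is then negative. For $y<0.01$ we have
$17y^2\Lambda<0.008$ and $21x/4>5.197$, so the bracket is less than $\Lambda-5.18$. Together with $W\le1$ and
Eq.~(\ref{eq:id3}), this proves Result~1.

{\it Step 4: the extreme configurations.} By Result~1, it remains to maximize $\bar N_E$ over projectors
$E$. We use Jordan's classical decomposition of a pair of projectors~\cite{Halmos}: the space is an
orthogonal sum of subspaces of dimension one or two that are invariant under both. Apply it to $E$ and
$\Pi$. Each irreducible plane is spanned by one right-handed and one left-handed vector. The
one-dimensional pieces are purely right-handed or purely left-handed, in equal numbers, so we may pair
them into planes as well.

We obtain orthonormal flavor bases $r_n$ and $l_n$, $n=1,2,3$, of the right-handed and left-handed
sleptons. On the plane spanned by $r_n$ and $l_n$, the projector $E$ is zero, the identity, or the
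projector on $\cos\theta\,r_n+\sin\theta\,l_n$. By Eq.~(\ref{eq:NE}) the planes contribute additively to
$\bar N_E$. The three cases give $0$, $17\bar S/16$ and
\begin{equation}
\bar S\Big(\cos^4\theta+\tfrac1{16}\sin^4\theta\Big)+T^{(n)}\sin^2\theta\cos^2\theta,\qquad
T^{(n)}=\sum_ac_{na}\bar T_a,\qquad c_{na}=\frac{|r_{na}|^2+|l_{na}|^2}{2}.
\label{eq:block}
\end{equation}
Abbreviating $T^{(n)}$ to $T$, the last expression equals
$\bar S+(T-2\bar S)\sin^2\theta-(T-\frac{17}{16}\bar S)\sin^4\theta$. Its maximum over $\theta$ is
nondecreasing in $T$. For $T\ge2\bar S$ that maximum is $(4T^2-\bar S^2)/(16T-17\bar S)$, attained at the
angle of Eq.~(\ref{eq:angle}), and it equals $17\bar S/16$ at $T=21\bar S/8$. The best of the three cases
is therefore $H(\bar S,T^{(n)})$.

As a maximum of affine functions of $T$, the function $H$ is convex in $T$. The rows and columns of
$c_{na}$ sum to one. Hence
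\begin{equation}
\bar N_E\le\sum_nH\big(\bar S,T^{(n)}\big)\le\sum_{n,a}c_{na}H(\bar S,\bar T_a)=\sum_aH(\bar S,\bar T_a).
\end{equation}
The flavor diagonal configurations described in Result~2 give equality. This completes the proof.

The same argument settles two restricted classes. If there is no left-right mixing, the $LR$ blocks in
Eq.~(\ref{eq:N}) vanish, and $0\le g\le1$ gives $N\le51S/16$ at every $x$. Equality holds for six
degenerate sleptons. If flavor is conserved, Steps 1--4 apply to each $2\times2$ block separately. In
particular, for the No-Scale structure of Section~\ref{sec:model}, in which only the staus mix,
\begin{equation}
\frac{Y}{\sigma_0}\le H(\bar S,\bar T_\tau)+\frac{17}{8}\,\bar S+\bar\varepsilon .
\label{eq:noscale}
\end{equation}

\section{Summary of Experimental Prospects}

We evaluate these results for the window $E_\gamma>0.8\,m$. The integrals follow by expanding in $y$ and
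using $\int_0^{y_0}y^n\Lambda\,dy=y_0^{n+1}[\ln(1/y_0)+1/(n+1)]/(n+1)$ with $y_0=0.2$:
\begin{equation}
\bar S=0.1387,\qquad \bar K_a=0.4526\,\ln\frac{4m^2}{m_a^2}-1.245,\qquad
\overline{4x\Lambda}=1.919,\qquad\overline{(1+y^2)I}=0.549 .
\label{eq:window}
\end{equation}
We take $m=160$ GeV, the lightest bino mass in Ref.~\cite{LMNW}, with $\alpha=1/137$ and
$\alpha_Y=0.01017$. Then $\sigma_0=3.44\times10^{-28}~{\rm cm^3/sec}$ and
$(\bar T_e,\bar T_\mu,\bar T_\tau)=(3.326,\,2.120,\,1.481)$. All three exceed $21\bar S/8=0.364$, so mixing is
better than full compression in every generation. The three values of $H$ are $0.870$, $0.569$ and
$0.410$, and the optimal stau angle is $\sin^2\theta_\tau=0.45$. Table~\ref{tab:yield} collects the maxima.

\begin{table}[htp]
\centering
\caption{Largest IB yield with $E_\gamma>0.8\,m$ for $m=160$ GeV, in five classes of slepton mass
matrices. Where left-right mixing is allowed, the supremum of $Y/\sigma_0$ exceeds the quoted value by at
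most $0.0022$. The gain is measured relative to the first row.}
\begin{tabular}{|l|c|c|c|}\hline
Slepton sector & $Y/\sigma_0$ & $Y~({\rm cm^3/sec})$ & Gain\\ \hline\hline
One unmixed right-handed stau & 0.139 & $4.8\times10^{-29}$ & 1\\ \hline
Two staus, any masses and mixing & 0.410 & $1.4\times10^{-28}$ & 3.0\\ \hline
Six sleptons, no left-right mixing & 0.442 & $1.5\times10^{-28}$ & 3.2\\ \hline
Six sleptons, flavor diagonal, only the staus mixed & 0.705 & $2.4\times10^{-28}$ & 5.1\\ \hline
Arbitrary $6\times6$ mass matrix & 1.849 & $6.4\times10^{-28}$ & 13.3\\ \hline
\end{tabular}
\label{tab:yield}
\end{table}

The first row is a fair proxy for the compression scenario of Ref.~\cite{LMNW}. Integrated over all
energies it gives $(7/2-\pi^2/3)\sigma_0=7.2\times10^{-29}~{\rm cm^3/sec}$. The degenerate 160 GeV benchmark
of that work has $\Phi_{IB}/\Phi_{\gamma\gamma}=11.5$ and
$\langle\sigma v\rangle_{\gamma\gamma}=3.19\times10^{-30}~{\rm cm^3/sec}$, which corresponds to an IB cross
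section of $7.3\times10^{-29}~{\rm cm^3/sec}$.

A substantial gain does not require a decoupled partner. Take $m_{\tilde\tau_1}=m$,
$m_{\tilde\tau_2}=2.5\,m$ and $\sin^2\theta_\tau=0.4$. Then $d=0.724$. In the window
$g_2\le(1.2/6.45)^2$, so that $0.94\le A\le B\le1$. By Eq.~(\ref{eq:R}), the three terms of $\bar T_\tau$
retain at least the fractions $0.524$, $0.678$ and $0.88$ of their values, for a total above $0.89$. Hence
$Y/\sigma_0\ge0.37\,\bar S+0.24\times0.89>1.9\,\bar S$.

The $\gamma\gamma$ line adds little. For one mediator of mass $m\sqrt{1+\delta}$ and coupling $\lambda$,
with massless leptons, the one-loop result is~\cite{BU,BGP,OT}
\begin{equation}
(\sigma v)_{\gamma\gamma}=\frac{\alpha^2|\lambda|^4}{256\pi^3m^2}\,J(\delta)^2,\qquad
J(\delta)={\rm Li}_2\Big(\frac1{1+\delta}\Big)-{\rm Li}_2\Big(\frac{-1}{1+\delta}\Big)\le\frac{\pi^2}{4}.
\end{equation}
The photon couples diagonally to mass eigenstates, and the massless lepton line conserves chirality. The
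amplitudes of the six sleptons therefore add, with weights $|\lambda_R|^2[\Pi_{ii}+\frac14(1-\Pi_{ii})]$
whose sum is $\frac{15}{4}|\lambda_R|^2$. Thus
\begin{equation}
2(\sigma v)_{\gamma\gamma}\le\frac{\alpha}{2\pi}\Big(\frac{15\pi^2}{16}\Big)^2\sigma_0<0.10\,\sigma_0 .
\label{eq:line}
\end{equation}

To compare boost factors, we adopt the halo and the flux threshold of Ref.~\cite{LMNW}. Its second
benchmark has $m=160$ GeV, $\langle\sigma v\rangle_{\gamma\gamma}=3.01\times10^{-30}~{\rm cm^3/sec}$ and
$\Phi_{\gamma\gamma}=5.6\times10^{-13}~{\rm cm^{-2}\,sec^{-1}}$. Its working threshold of
$3\times10^{-10}~{\rm cm^{-2}\,sec^{-1}}$ therefore corresponds to a yield of $9.4\,\sigma_0$. Counting the IB
photons in the window together with the $\gamma\gamma$ line, Table~\ref{tab:yield} and Eq.~(\ref{eq:line})
bracket the smallest boost factor that reaches this threshold:
\begin{equation}
4.8\lesssim BF_{\rm min}\lesssim5.1\quad\text{(arbitrary mass matrix)},\qquad
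11.6\lesssim BF_{\rm min}\lesssim13.3\quad\text{(only the staus mixed)}.
\end{equation}
The flux falls as $m^{-4}$, apart from the logarithm in Eq.~(\ref{eq:window}). At $m=349$ GeV, the heaviest
benchmark of Ref.~\cite{LMNW}, the two lower limits rise to about 100 and 250. The threshold is a rough
sensitivity estimate, which we use only to make the comparison on equal terms. Equation~(\ref{eq:main})
applies equally to the acceptance of any modern analysis.

We end with the limits of these statements. First, the maxima are taken over all mass matrices in each
class. Collider searches, lepton dipole moments, vacuum stability and the relic density can only shrink
these classes. The upper bounds survive such constraints, but the optimal points need not. Large
selectron or smuon mixing is strongly constrained by dipole moments~\cite{KSTY}. The stau angle is not a
free parameter of strict No-Scale \fsu5, and we do not claim that this model saturates
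Eq.~(\ref{eq:noscale}).

Second, mixing flattens the spectrum and opens the two-body channel. At the stau optimum,
Eq.~(\ref{eq:twobody}) gives $(\sigma v)_{\tau\tau}=1.8\times10^{-26}~{\rm cm^3/sec}$, so continuum
searches provide a correlated test.

Third, we have not counted squark exchange, wino or higgsino admixtures, the $\gamma Z$ line, or secondary
photons from tau decays and electroweak IB. Nor have we included the threshold enhancement of the line at
extreme degeneracy~\cite{MSS}, which lies beyond fixed order. The expansion in the tau mass loses accuracy
for $y\lesssim m_\tau/m$. That strip carries about 8\% of the stau yield in our window, so we estimate
corrections of order 10\% to the numbers in Table~\ref{tab:yield}.

\section{Conclusions}

We have found the largest tree level IB signal that sleptons can give to bino dark matter. Below
$0.99\,m_\chi$, the photon spectrum of any slepton mass matrix lies under an average of spectra in which
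each slepton is degenerate or decoupled. The last percent of the energy range adds at most
$0.0022\,\sigma_0$ to this comparison. The maximal yield then takes the closed form of
Eq.~(\ref{eq:main}), and it requires neither flavor nor CP violation.

Mass compression alone falls short of this maximum. For a 160 GeV bino, optimal mixing triples the hard
photon yield of the stau sector, and the global maximum is 4.2 times the yield of a fully compressed
spectrum. On the sensitivity estimate of Ref.~\cite{LMNW}, the required boost factor can fall from 50--100
to about 5 for a general mass matrix, and to 12--13 when only the staus mix. Within the stated
approximations, no choice of slepton masses and mixings does better.

\end{document}
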